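\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Theta Wronskians, adjunction and Prym Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
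\maketitle

\begin{abstract}
M\"oller showed that a Wronskian of theta constants cuts out the image of
the genus four Prym Teichm\"uller curve in a Hilbert modular surface, and he
computed the Euler characteristics of the Prym Teichm\"uller curves in genus
three and four.

We give a short proof of both results, based on the adjunction formula and a
count of two-torsion points. It treats the two genera at once and shows that
the zeros of the Wronskian are simple.
\end{abstract}

\tableofcontents

\section*{Introduction}

The graph of a holomorphic map $\HH\to\HH$ is totally geodesic for the
Kobayashi metric of $\HH^2$. An algebraic curve in a Hilbert modular surface
that is covered by such graphs is a \emph{Kobayashi curve}. Important examples
come from McMullen's Prym Teichm\"uller curves $W_D(4)$ in genus three and
$W_D(6)$ in genus four \cite{McM06}. M\"oller \cite{Mol14} found equations
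for these examples and deduced their Euler characteristics. The purpose of
this paper is to give a simpler proof of his two theorems.

As in \cite{Mol14}, let $\oo$ be the order of discriminant $D$ in a real
quadratic field $K\subset\RR$, with Galois conjugation $\sigma$. Let $W_D^X$
be the image of $W_D(6)$ in $X_D=\HH^2/\SL(\oo\oplus\oo^\vee)$. Put
$\e(t)=e^{2\pi it}$. Summing $\e\bigl((x^2z_1+(x^\sigma)^2z_2)/4\bigr)$ over
the four cosets of $2\oo^\vee$ in $\oo^\vee$ gives the second order theta
constants $\theta_0,\dots,\theta_3$, with characteristics $(c_1,0)$,
$c_1\in\frac12\ZZ^2/\ZZ^2$.

\begin{theorem}[M\"oller]\label{thm:A}
The Wronskian
\[
G_D^X=\det\bigl(\partial_{z_2}^k\theta_j\bigr)_{0\le j,k\le3}
\]
is a Hilbert modular form of weight $(2,14)$ for $\SL(\oo\oplus\oo^\vee)$.
Its zero divisor is $W_D^X$, with multiplicity one, and $W_D^X$ is a
Kobayashi curve.
\end{theorem}

Modular forms are allowed a unitary character, as in \cite[Section~2]{Mol14}.
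This is necessary: for even $D$, translation by $(\sqrt D,-\sqrt D)$ changes
the sign of exactly one $\theta_j$. In the second theorem, $X_{D,(1,2)}$ is
the Hilbert modular surface for polarizations of type $(1,2)$ and $\chi$ is
the orbifold Euler characteristic.

\begin{theorem}[M\"oller]\label{thm:B}
In genus four, $\chi(W_D(6))=-7\chi(X_D)$. In genus three, $W_D(4)$ is empty
if $D\equiv5\pmod 8$, and
\[
\chi(W_D(4))=-\tfrac52\,\chi(X_{D,(1,2)})\qquad\text{if }D\equiv0,4\pmod8 .
\]
If $D\equiv1\pmod8$, then $W_D(4)$ is the disjoint union of two curves
$W_D(4)^1$ and $W_D(4)^2$, each of Euler characteristic
$-\frac52\chi(X_{D,(1,2)})$.
\end{theorem}

Irreducibility is not part of these statements, here or in \cite{Mol14}; for
that see Lanneau and Nguyen \cite{LN14,LN18}. A recent application of
Theorem~\ref{thm:B} is \cite{Ngu26}.

We keep M\"oller's plan. The flat surface is realized as the divisor of a
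theta function, the heat equation turns its multiple zero into the vanishing
of a Wronskian, and the Euler characteristic is read off from the weight, as
in Bainbridge's work in genus two \cite{Bai07}. What we replace is the main
step, the identification of the zero locus. In \cite{Mol14} (we refer to the
arXiv version) this is done separately in each genus. It uses the embedding
properties of Abel--Prym maps, a spin parity computed from cylinder diagrams,
Welters' criterion, the nodes of Kummer surfaces, the singular fibres of
Barth's pencil, and the classification of curves in $\mathcal M_3$ that are
both Shimura and Teichm\"uller curves. None of these is needed below.

Instead, adjunction bounds the order of contact of a theta divisor with an
eigendirection of the real multiplication, by $8$ in genus four and by $5$ in
genus three. Equality forces the divisor to be irreducible of the right genus
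and the eigenform to have a single zero (Lemma~\ref{le:contact}). Thus the
geometry of the Abel--Prym curve is a consequence of the argument and need
not be known in advance. The zeros of the Wronskian are simple because a
curve of positive genus has no function with just one simple pole.

The tools are classical. The contact bound is a variant of the tangency
formula for a curve and a foliation \cite{Bru15}, and the Wronskian is handled
as in the theory of Weierstrass points. In genus three,
Lemma~\ref{le:prym} is a form of Barth's duality \cite{Bar87}. The closest
work besides \cite{Mol14} is that of M\"oller and Zagier \cite{MZ16}, who
prove the analogous transversality in genus two by describing the cusps, and
of M\"oller and Torres-Teigell \cite{MT20}, who cut out the Gothic curves by
conditions on theta functions at two-torsion points.

Section~\ref{sec:back} fixes notation and states the facts we quote. The core
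of the paper consists of Propositions~\ref{prop:wronski}
and~\ref{prop:torelli}. Both theorems are deduced at the end of
Section~\ref{sec:euler}.

\section{Background}\label{sec:back}

The genus $g$ is $3$ or $4$ throughout, and we use the following constants.
\[
\begin{array}{c|cccc}
g&\ell=5-g&n=2g-4&\ve=4-g&m=2n+\ve\\ \hline
4&1&4&0&8\\
3&2&2&1&5
\end{array}
\]
For Theorem~\ref{thm:A} only the first row is needed.

\paragraph{Hilbert modular surfaces.}
Let $\fa\subset\oo$ be an ideal of index $\ell$ and $\fa^\vee$ its dual under
the trace. The lattices
\[
\Lambda=\fa\oplus\oo^\vee\ \subset\ \Lambda^\vee=\oo\oplus\fa^\vee
\]
are dual for the form $\langle(a,b),(a',b')\rangle=\Tr(ab'-a'b)$, which has
type $(1,\ell)$ on $\Lambda$. A point $z\in\HH^2$ embeds them in $\CC^2$, with
coordinates $u=(u_1,u_2)$, by $(a,b)\mapsto(a+bz_1,a^\sigma+b^\sigma z_2)$. We
obtain dual abelian surfaces
\[
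A_z=\CC^2/\Lambda,\qquad B_z=\CC^2/\Lambda^\vee,
\]
so that $H^1(B_z,\ZZ)=\Lambda$ and $\Pic^0(B_z)=A_z$. For $g=4$ they coincide.

\emph{Real multiplication} means a self-adjoint action of $\oo$ that extends
to no larger order. The points $z\in\HH^2$ correspond bijectively to the
$\oo$-linear complex structures on $\Lambda\otimes\RR$ polarized by
$\langle\,,\rangle$ (see \cite[Chapter~IX]{vdG88}). We put
$\Gamma=\SL(\Lambda)\subset\SL_2(K)$ and $X_\fa=\HH^2/\Gamma$. The next lemma
is a version of Humbert's normal form; compare the prototypes in \cite{LN14}.

\begin{lemma}\label{le:lattice}
A lattice $N$ with an alternating form of type $(1,\ell)$ and real
multiplication by $\oo$ is isomorphic to $\fa\oplus\oo^\vee$ for exactly one
ideal $\fa$ of index $\ell$.
\end{lemma}

\begin{proof}
Write $\oo=\ZZ[\tau]$ and $N=N_1\perp N_2$, where $N_i=\ZZ a_i+\ZZ b_i$,
$\langle a_1,b_1\rangle=1$ and $\langle a_2,b_2\rangle=\ell$. Put the block
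$N_1\to N_2$ of $\tau$ in diagonal form, with entries $p\mid q$.
Self-adjointness then gives integers $s_1,s_2$ with
\begin{align*}
\tau a_1&=s_1a_1+pa_2,&\tau a_2&=\ell qa_1+s_2a_2,\\
\tau b_1&=s_1b_1+qb_2,&\tau b_2&=\ell pb_1+s_2b_2 .
\end{align*}
Since no larger order acts, $\gcd(p,s_2-s_1)=1$. Replacing $a_1,a_2$ by
$a_1'=a_1+b_2$ and $a_2'=a_2+\ell b_1$ preserves all pairings, and
$\tau a_1'=s_1a_1'+pa_2'+(s_2-s_1)b_2$. The new block has coprime entries, so
after diagonalizing again we may assume $p=1$.

Now $N$ is the sum of the isotropic submodules
$\ZZ a_1+\ZZ a_2=\oo a_1\cong\oo/\sqrt D=\oo^\vee$ and $\ZZ b_1+\ZZ b_2$. The
pairing identifies the second with an ideal $\fa$ of index $\ell$ in
$\Hom(\oo^\vee,\ZZ)=\oo$. This ideal is unique, being the annihilator of
$N^\vee/N$.
\end{proof}

Ideals of index two correspond to roots of the minimal polynomial of $\tau$
modulo $2$. There is none for $D\equiv5\pmod8$ and one for even $D$. For
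$D\equiv1\pmod8$ there are two, $\fa$ and $\fa^\sigma$, and exchanging $z_1$
and $z_2$ identifies $X_\fa$ with $X_{\fa^\sigma}$. Thus $X_{D,(1,2)}=X_\fa$
for any ideal $\fa$ of index two.

\paragraph{Theta functions.}
We use the Appell--Humbert description of line bundles by an alternating form
and a semicharacter \cite[Chapters~2 and~3]{BL04}. The form
$E=2\langle\,,\rangle$ has type $(g-2,2)$ on $\Lambda^\vee$, and its radical
modulo $2$ is $\Lambda$. The quotient $\Lambda^\vee/\Lambda$ is zero or
$(\ZZ/2)^2$. Hence the function
\[
\alpha=1\ \text{ on }\Lambda,\qquad
\alpha=-1\ \text{ on }\Lambda^\vee\smallsetminus\Lambda
\]
is a semicharacter:
$\alpha(\lambda+\mu)=\alpha(\lambda)\alpha(\mu)(-1)^{E(\lambda,\mu)}$. Let
$\cL$ be the ample line bundle on $B_z$ given by $(E,\alpha)$. Its
self-intersection is $2n$. Its sections are the entire functions with
\begin{equation}\label{eq:period}
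f(u+a)=\alpha(a,0)f(u),\quad
f(u+bz)=\alpha(0,b)\,\e\bigl(-\Tr(b^2z+2bu)\bigr)f(u)
\end{equation}
for $(a,b)\in\Lambda^\vee$, where $\Tr(bu)=bu_1+b^\sigma u_2$. By Fourier
expansion these are the series
\[
f(z,u)=\sum_x\kappa(x)\,\e\bigl(\Tr(x^2z/4+xu)\bigr),\qquad
\kappa(x+2b)=\alpha(0,b)\kappa(x)\quad(b\in\fa^\vee),
\]
where $x$ runs over $\oo^\vee$ if $g=4$ and over
$\fa^\vee\smallsetminus\oo^\vee$ if $g=3$. Taking $b=-x$, and differentiating
termwise, we find
\begin{equation}\label{eq:heat}
f(z,-u)=(-1)^\ve f(z,u),\qquad \partial_{u_2}^2f=8\pi i\,\partial_{z_2}f .
\end{equation}
Functions $\kappa$ with values $\pm1$ on one coset of $2\fa^\vee$ and zero
elsewhere give a basis $\theta=(\theta_0,\dots,\theta_{n-1})^T$. For $g=4$
its value at $u=0$ consists of the theta constants of the introduction.

We quote two classical facts. The first is the theta transformation formula
\cite[Chapter~II]{Igu72}. Every
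$\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma$
preserves $E$ and $\alpha$, so the formula reads
\begin{equation}\label{eq:trans}
\theta\Bigl(\gamma z,\frac{u_1}{j_1},\frac{u_2}{j_2}\Bigr)
=(j_1j_2)^{1/2}\,
\e\Bigl(\frac{cu_1^2}{j_1}+\frac{c^\sigma u_2^2}{j_2}\Bigr)\,
U_\gamma\,\theta(z,u),
\end{equation}
where $j_1=cz_1+d$, $j_2=c^\sigma z_2+d^\sigma$ and $U_\gamma$ is a constant
unitary matrix. The second \cite[Section~4.7]{BL04} says that if $C$ is an
effective divisor on $B_z$ with $(-1)^*C=C$, then the semicharacter of
$\mathcal O(C)$ is
\begin{equation}\label{eq:parity}
\lambda\longmapsto(-1)^{\mult_{\lambda/2}C-\mult_0C}.
\end{equation}

\paragraph{Prym Teichm\"uller curves.}
A \emph{Prym involution} of a smooth curve $X$ of genus $g$ is an involution
$\rho$ with $10-2g$ fixed points. The anti-invariant lattice $H^1(X,\ZZ)^-$
defines an abelian surface $\Prym(X)\subset\Pic^0(X)$. The intersection form
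has type $(g-2,2)$ on this lattice \cite[Corollary~12.1.5]{BL04}. We divide it
by $g-2$ to get a polarization of type $(1,\ell)$.

The points of $W_D(2g-2)$ are the pairs $(X,\omega)$, with the holomorphic
one-form $\omega$ taken up to scale, such that $\dv\omega=(2g-2)P$ for some
point $P$, $\rho^*\omega=-\omega$ for a Prym involution $\rho$, and $\omega$
is an eigenform for real multiplication by $\oo$ on $\Prym(X)$. We normalize
the action so that $a\in\oo$ multiplies $\omega$ by $a$. The form determines
the other data. Indeed, $\rho$ is the only involution in the cyclic group
$\operatorname{Aut}(X,P)$, and $a$ acts as $a$ on the plane spanned by
$\operatorname{Re}\omega$ and $\operatorname{Im}\omega$ and as $a^\sigma$ on
its symplectic complement in $H^1(X,\RR)^-$.

The action of $\GL_2^+(\RR)$ on flat surfaces does not change this plane. By
\cite{McM06} it preserves the above conditions, and $W_D(2g-2)$ is a finite
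union of Teichm\"uller curves, each uniformized by the Teichm\"uller disc of
any of its points.

A \emph{marking} of $(X,\omega)$ is an $\oo$-linear isomorphism of polarized
lattices $\Lambda\to H^1(X,\ZZ)^-$. Lemma~\ref{le:lattice} gives
\begin{equation}\label{eq:split}
W_D(2g-2)=\coprod_{[\oo:\fa]=\ell}W_\fa,
\end{equation}
where $W_\fa$ consists of the eigenforms that can be marked by
$\fa\oplus\oo^\vee$. A marking comes from an isomorphism $A_z\to\Prym(X)$ for
a unique $z\in\HH^2$, its \emph{period point}. The periods of $\omega$ on
$\Lambda$ are then proportional to $a+bz_1$. Period points define a map
$W_\fa\to X_\fa$, and for $g=4$ its image is by definition $W_D^X$.

\section{Theta divisors with maximal contact}\label{sec:contact}

Fix $z\in\HH^2$. For an effective divisor $C$ on $B_z$ let $\nu(C)$ be its
intersection multiplicity at the origin with the germ $\{u_1=0\}$. For a
non-zero section $f$ of $\cL$ we put $\nu(f)=\nu(\dv f)$. This is the order of
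$f(0,u_2)$ at $u_2=0$. The next lemma shows that it is finite, and then
$\nu(f)\equiv\ve\pmod2$ by \eqref{eq:heat}.

\begin{lemma}\label{le:contact}
Every non-zero section $f$ of $\cL$ satisfies $\nu(f)\le m$. If equality
holds, then $C=\dv f$ is reduced and irreducible, and it is smooth except for
a node at the origin when $g=4$. Moreover, its normalization $X$ has genus
$g$, and $\dv(du_1|_X)=(2g-2)P$ for a point $P$ over the origin.
\end{lemma}

\begin{proof}
Let $Z\subset B_z$ be any reduced irreducible curve, with normalization $X$.
Let $r$ be the number of its branches at the origin and
$\delta=p_a(Z)-g(X)$, so that $r\le\delta+1$. The form $du_1$ is not zero on
$X$. Otherwise $Z$ would be an elliptic curve whose periods satisfy
$a+bz_1=0$, and this equation forces $a=b=0$. Counting the zeros of $du_1$ and
using adjunction, we get
\begin{equation}\label{eq:key}
\nu(Z)=\sum_{p\mapsto0}(1+\ord_pdu_1)\ \le\ r+2g(X)-2
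\ =\ Z^2+r-2\delta\ \le\ Z^2+1-\delta .
\end{equation}

Suppose that $C=Z_1+\dots+Z_k$ with $k\ge2$, repetitions allowed, and let
$e_i=Z_i\cdot(C-Z_i)$. Then $e_i\ge1$. Otherwise the effective divisors $Z_i$
and $C-Z_i$ would both have positive square, since $C$ is ample, and
$e_i\le0$ would contradict the Hodge index theorem. For $g=4$ we even have
$e_i\ge2$, because $Z_i\cdot C$ and $Z_i^2$ are even. In both cases
\[
\nu(f)\le\sum_i(Z_i^2+1)=2n-\sum_i(e_i-1)<m .
\]

We may therefore assume that $C$ is reduced and irreducible and passes
through the origin. For $g=4$ it is singular there, since $f$ is even. Thus
$\delta\ge1-\ve$, and \eqref{eq:key} gives $\nu(f)\le2n+\ve=m$.

Equality forces $\delta=1-\ve$ and $r=2-\ve$, and all zeros of $du_1$ must lie
over the origin. This gives the assertions on the singularities and on the
genus. At most one branch of a node is tangent to $\{u_1=0\}$, so $du_1$ has
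only one zero.
\end{proof}

For $g=4$ we write $Q$ for the second point of $X$ over the node.

\begin{lemma}\label{le:gap}
If $\nu(f)=m$, then no section $h$ of $\cL$ has $\nu(h)=m-2$.
\end{lemma}

\begin{proof}
Along $C$ the derivative $f_2=\partial f/\partial u_2$ obeys the rules
\eqref{eq:period}, so it is a section of the pullback of $\cL$ to $X$. By
implicit differentiation it vanishes to the same order as $du_1$ at a smooth
point of $C$, and to one order more on each branch of a node. Its divisor is
therefore $4P$ for $g=3$ and $7P+Q$ for $g=4$. In both cases
$\ord_Pf_2=m-1$.

Suppose that $\nu(h)=m-2$. At $P$ the function $u_2$ is a local coordinate and
$u_1$ vanishes to order $2g-1>m-2$. Hence $\ord_Ph=m-2$. For $g=4$ the section
$h$ also vanishes at $Q$, because $h(0)=0$. So the function $h/f_2$ on $X$ has
a simple pole at $P$ and no other pole. This is impossible in positive genus.
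\end{proof}

\paragraph{The Wronskian.}
Put $t_j(z)=\partial_{u_2}^\ve\theta_j(z,0)$ and
\[
G=\det\bigl(\partial_{z_2}^kt_j\bigr)_{0\le j,k<n}.
\]
For $g=4$ this is $G_D^X$. For $g=3$ it is the counterpart of the form $G_D^S$
of \cite{Mol14}.

\begin{prop}\label{prop:wronski}
The function $G$ is a modular form for $\Gamma$, of weight $(2,14)$ if $g=4$
and $(1,5)$ if $g=3$. It vanishes at $z$ if and only if $\cL$ has a section
$f$ on $B_z$ with $\nu(f)=m$. In that case $f$ is unique up to scale and
$\partial_{z_2}G(z)\ne0$.
\end{prop}

\begin{proof}
By \eqref{eq:trans} we have
$t(\gamma z)=j_1^{1/2}j_2^{1/2+\ve}\,U_\gamma\,t(z)$. Multiplying $n$ functions
by a common factor multiplies their Wronskian by the $n$-th power of that
factor. A change of variable contributes its derivative, here $j_2^{-2}$, to
the power $n(n-1)/2$. Hence
\[
G(\gamma z)=\det(U_\gamma)\;j_1^{\,n/2}\,j_2^{\,n/2+n\ve+n(n-1)}\,G(z),
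\]
which gives the weights.

Now fix $z$. By \eqref{eq:heat}, a section $f=\sum c_j\theta_j$ has
$\nu(f)=\ve+2k$, where $k$ is the order at $z$ of $\sum c_jt_j$ as a function
of $z_2$. These orders take exactly $n$ values $k_0<\dots<k_{n-1}$. In a basis
realizing them, the leading coefficient of the Wronskian is a non-zero
multiple of the Vandermonde determinant of the $k_i$, and the order of $G$ in
$z_2$ is $\sum(k_i-i)$. Lemma~\ref{le:contact} says that $k_{n-1}\le n$, and
Lemma~\ref{le:gap} says that $n-1$ and $n$ do not both occur. So the sequence
is either $(0,\dots,n-1)$, and $G(z)\ne0$, or $(0,\dots,n-2,n)$, and the zero
is simple.
\end{proof}

\section{Prym varieties}\label{sec:prym}

In the next two lemmas $X$ is a curve of genus $g$ with a Prym involution
$\rho$, and $P$ is a fixed point of $\rho$. We call $\varphi\colon X\to B_z$ an
\emph{Abel--Prym map} if
\[
\varphi(P)=0,\qquad\varphi\circ\rho=-\varphi,\qquad[\varphi_*X]=c_1(\cL).
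\]
No injectivity is assumed.

\begin{lemma}\label{le:prym}
The assignment $\varphi\mapsto\varphi^*$ is a bijection from Abel--Prym maps
$X\to B_z$ to polarized isomorphisms $A_z\to\Prym(X)$.
\end{lemma}

\begin{proof}
By the universal property of the Jacobian, maps with $\varphi(P)=0$ correspond
bijectively to homomorphisms $\varphi^*\colon A_z\to\Pic^0(X)$. The condition
$\varphi\circ\rho=-\varphi$ says that the image lies in $\Prym(X)$.

In a symplectic basis of $\Lambda=H^1(B_z,\ZZ)$ with
$\langle a_1,b_1\rangle=1$ and $\langle a_2,b_2\rangle=\ell$ we have
$c_1(\cL)=2\,a_1\wedge b_1+\frac2\ell\,a_2\wedge b_2$, and $2/\ell=g-2$. So
for $\xi,\xi'\in\Lambda$,
\[
\int_{B_z}c_1(\cL)\wedge\xi\wedge\xi'=(g-2)\langle\xi,\xi'\rangle,\qquad
\int_{B_z}[\varphi_*X]\wedge\xi\wedge\xi'
=\int_X\varphi^*\xi\wedge\varphi^*\xi' .
\]
Thus $[\varphi_*X]=c_1(\cL)$ if and only if
$\varphi^*\colon\Lambda\to H^1(X,\ZZ)^-$ preserves the polarizations. Both
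have type $(1,\ell)$, so such a map is bijective.
\end{proof}

Let $R$ be the group of two-torsion points $\lambda/2\in B_z$ with
$\lambda\in\Lambda$. It has $16$ elements if $g=4$ and four if $g=3$.

\begin{lemma}\label{le:linear}
If $\varphi$ is an Abel--Prym map, then $C=\varphi_*X$ is the divisor of a
section of $\cL$.
\end{lemma}

\begin{proof}
We must show that the semicharacter $\beta$ of $\mathcal O(C)$ is $\alpha$.
The multiplicity of $C$ at a two-torsion point $p$ is the sum of the vanishing
orders of $\varphi-p$ at the points of $\varphi^{-1}(p)$. Two points exchanged
by $\rho$ contribute equally. A fixed point contributes an odd number, since
$\varphi-p$ is an odd function of a suitable local coordinate. So the set
$\Sigma$ of two-torsion points of odd multiplicity consists of those under an
odd number of fixed points. In particular $|\Sigma|\le4$.

For $\mu\in\Lambda$ we have $\beta(\lambda+\mu)=\beta(\lambda)\beta(\mu)$. By
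\eqref{eq:parity}, translation by an element of $R$ therefore either preserves
$\Sigma$ or exchanges it with its complement. The latter would give
$|\Sigma|=8$. Hence $\Sigma$ is a union of cosets of $R$.

For $g=4$ it follows that $\Sigma$ is empty and $\beta=1=\alpha$. For $g=3$
the form $E$ takes odd values, so $\beta\ne1$ and $\Sigma$ is not empty. It is
then a single coset, and its four points are the images of the four fixed
points. One of them is $\varphi(P)=0$, so $\Sigma=R$ and again $\beta=\alpha$.
\end{proof}

\paragraph{A Torelli-type theorem.}
We can now identify the zeros of $G$.

\begin{prop}\label{prop:torelli}
The period point defines a bijection from isomorphism classes of marked
eigenforms in $W_\fa$ to $\{G=0\}\subset\HH^2$.
\end{prop}

\begin{proof}
Let $(X,\omega)$ be a marked eigenform with zero $P$ and period point $z$. By
Lemma~\ref{le:prym} the marking is $\varphi^*$ for an Abel--Prym map
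$\varphi\colon X\to B_z$, and $\omega=\varphi^*du_1$ up to scale. By
Lemma~\ref{le:linear} we have $\varphi_*X=\dv f$ for a section $f$ of $\cL$.
The point $P$ alone contributes $2g-1$ to $\nu(f)$. Now
\[
2g-1\le\nu(f)\le m,\qquad\nu(f)\equiv\ve\pmod2
\]
force $\nu(f)=m$, so $G(z)=0$. By Lemma~\ref{le:contact} the divisor of $f$ is
reduced, so $\varphi$ is its normalization. Since $z$ determines $f$ up to
scale, it determines $X$, $\omega$ and the marking.

Conversely, suppose that $G(z)=0$. Take $f$ with $\nu(f)=m$ and let
$\varphi\colon X\to C=\dv f$ be the normalization. By Lemma~\ref{le:contact},
$X$ has genus $g$ and $\omega=\varphi^*du_1$ has a single zero $P$, which lies
over the origin. The map $-1$ lifts to an involution $\rho$ with
$\rho^*\omega=-\omega$. It fixes $P$, hence also $Q$ when $g=4$. Away from the
origin $C$ is smooth, so the other fixed points are the non-zero two-torsion
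points on $C$. By \eqref{eq:parity} there are none if $g=4$, and they are the
three non-zero points of $R$ if $g=3$. Thus $\rho$ is a Prym involution and
$\varphi$ is an Abel--Prym map. By Lemma~\ref{le:prym}, $\varphi^*$ identifies
$A_z$ with $\Prym(X)$. This makes $(X,\omega)$ a marked eigenform with period
point $z$.
\end{proof}

\section{Kobayashi curves and Euler characteristics}\label{sec:euler}

Write $z_j=x_j+iy_j$ and $\eta_j=dx_j\wedge dy_j/(2\pi y_j^2)$. The
Gauss--Bonnet formula for Hilbert modular surfaces
\cite[Chapter~IV]{vdG88} states that
$\chi(X_\fa)=\int_{X_\fa}\eta_1\wedge\eta_2$. The following lemma is well
known and is usually proved on a compactification, as in \cite{Bai07,Mol14}.
We include a direct proof. It is needed only for Theorem~\ref{thm:B}.

\begin{lemma}\label{le:area}
If $F\ne0$ is a modular form of weight $(k_1,k_2)$ for $\Gamma$, then its
divisor on $X_\fa$ satisfies $\int_{\dv F}\eta_1=\frac12k_2\,\chi(X_\fa)$.
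\end{lemma}

\begin{proof}
The function $h=\log(|F|^2y_1^{k_1}y_2^{k_2})$ is $\Gamma$-invariant. With
$dd^c=\frac i{2\pi}\partial\bar\partial$, the Poincar\'e--Lelong formula gives
$dd^ch=[\dv F]-\frac12k_1\eta_1-\frac12k_2\eta_2$. Choose a smooth
non-increasing function $\psi$, equal to $1$ on $(0,1]$ and to $0$ on
$[2,\infty)$. For large $T$ let $\psi_T=\psi(y_1y_2/T)$ in standard coordinates
at each cusp, and $\psi_T=1$ elsewhere. Then
\[
\int_{\dv F}\psi_T\,\eta_1-\frac{k_2}2\int_{X_\fa}\psi_T\,\eta_1\wedge\eta_2
=\int_{X_\fa}h\,dd^c\psi_T\wedge\eta_1 .
\]
The form $dd^c\psi_T\wedge\eta_1$ is a uniformly bounded multiple of
$\eta_1\wedge\eta_2$. It is supported in the shells $T\le y_1y_2\le2T$, which
have volume $O(1/T)$. Modulo units we have $y_1,y_2\asymp\sqrt T$ on a shell,
and $F$ is bounded there by Koecher's principle. The mean of the
plurisubharmonic function $\log|F|$ over the $x$-torus is convex in $y$, hence
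bounded below by an affine function. So the mean of $|h|$ over a shell is
$O(\sqrt T)$, and the right hand side is $O(T^{-1/2})$. Now let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We continue to treat both genera. Propositions~\ref{prop:wronski}
and~\ref{prop:torelli} give the weight of $G$. They also show that its divisor
on $X_\fa$ is reduced and that $W_\fa$ maps bijectively onto it. For $g=4$ this
divisor is therefore the algebraic curve $W_D^X$.

Let $z$ be a zero of $G$ and $(X,\omega)$ the corresponding marked eigenform,
scaled to have periods $a+bz_1$. For $w\in\HH$ apply the real linear map of
$\CC$ that fixes $1$ and sends $z_1$ to $w$. We obtain a continuous family of
marked eigenforms with periods $a+bw$, the Teichm\"uller disc of $(X,\omega)$.
Their period points form a graph $\{(w,\phi(w))\}$ through $z$ inside
$\{G=0\}$. Since $\partial_{z_2}G\ne0$ there, the implicit function theorem
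shows that $\phi\colon\HH\to\HH$ is holomorphic and that the graph is a
connected component of $\{G=0\}$. The map $w\mapsto(w,\phi(w))$ has a
holomorphic left inverse, so it is an isometry for the Kobayashi metrics.
Hence $\dv G$ is a Kobayashi curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We have just seen that the bijection $W_\fa\to\dv G$ identifies the coordinate
$w$ of each Teichm\"uller disc with $z_1$. So $2\pi\eta_1$ is the hyperbolic
area form of $W_\fa$. By Gauss--Bonnet and Lemma~\ref{le:area},
\[
\chi(W_\fa)=-\int_{\dv G}\eta_1=
\begin{cases}
-7\,\chi(X_D)&\text{if }g=4,\\[2pt]
-\frac52\,\chi(X_{D,(1,2)})&\text{if }g=3.
\end{cases}
\]
For $g=4$ the decomposition \eqref{eq:split} has one term. For $g=3$ it has no
term if $D\equiv5\pmod8$, one term if $D$ is even, and two terms if
$D\equiv1\pmod8$.
\end{proof}

\begin{thebibliography}{McM06}

\bibitem[Bai07]{Bai07}
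M.~Bainbridge, \emph{Euler characteristics of Teichm\"uller curves in genus
two}, Geom. Topol. \textbf{11} (2007), 1887--2073.

\bibitem[Bar87]{Bar87}
W.~Barth, \emph{Abelian surfaces with $(1,2)$-polarization}, Algebraic
geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 41--84.

\bibitem[BL04]{BL04}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition,
Springer, 2004.

\bibitem[Bru15]{Bru15}
M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs~1,
Springer, 2015.

\bibitem[vdG88]{vdG88}
G.~van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem[Igu72]{Igu72}
J.~Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem[LN14]{LN14}
E.~Lanneau and D.-M.~Nguyen, \emph{Teichm\"uller curves generated by
Weierstrass Prym eigenforms in genus three and genus four}, J. Topol.
\textbf{7} (2014); arXiv:1111.2299.

\bibitem[LN18]{LN18}
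E.~Lanneau and D.-M.~Nguyen, \emph{Weierstrass Prym eigenforms in genus four},
arXiv:1802.04879.

\bibitem[McM06]{McM06}
C.~McMullen, \emph{Prym varieties and Teichm\"uller curves}, Duke Math. J.
\textbf{133} (2006), 569--590.

\bibitem[M\"ol14]{Mol14}
M.~M\"oller, \emph{Prym covers, theta functions and Kobayashi curves in Hilbert
modular surfaces}, Amer. J. Math. \textbf{136} (2014); arXiv:1111.2624.

\bibitem[MT20]{MT20}
M.~M\"oller and D.~Torres-Teigell, \emph{Euler characteristics of Gothic
Teichm\"uller curves}, Geom. Topol. \textbf{24} (2020), 1149--1210.

\bibitem[MZ16]{MZ16}
M.~M\"oller and D.~Zagier, \emph{Modular embeddings of Teichm\"uller curves},
Compos. Math. \textbf{152} (2016); arXiv:1503.05690.

\bibitem[Ngu26]{Ngu26}
D.-M.~Nguyen, \emph{Hilbert surfaces, modular forms, and Siegel--Veech
constants}, arXiv:2602.19901.

\end{thebibliography}

\end{document}
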